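\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\parskip=\smallskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\haar}{\mathbf{h}}
\newcommand{\ID}{\mc{ID}_\ast}
\newcommand{\utimes}{\mathbin{\ooalign{$\cup$\cr\hidewidth\raise.4ex\hbox{$\scriptscriptstyle\times$}\hidewidth\cr}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
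\DeclareMathOperator{\Res}{Res}

\title[Wrapping beyond Boolean infinite divisibility]{The wrapping map and free convolution beyond Boolean infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 46L53}

\begin{document}

\begin{abstract}
Anshelevich and Arizmendi found a class $\mc{L}$ of measures on the line on which the wrapping map $W$ carries the free, Boolean, and monotone additive convolutions to the multiplicative ones. Only Boolean infinitely divisible measures on the circle are reached in this way. For free convolution, we extend their theorem to a larger semigroup, whose image contains an isomorphic copy of the semigroup of \emph{all} probability measures on the circle. We also show that no semigroup on which $W$ is a free homomorphism has dense image, characterize the measures which can be adjoined to $\mc{L}$, and prove that in the Boolean and monotone cases $\mc{L}$ cannot be enlarged.
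\end{abstract}

\maketitle

\section{Introduction}

If $X$ and $Y$ are independent real random variables, then $e^{-iX}$ and $e^{-iY}$ are independent and have product $e^{-i(X+Y)}$. Classical convolution of measures on the unit circle $\mf{T}$ can therefore be studied on the line, by means of the following map between the spaces of probability measures.

\begin{Defn}
The wrapping map $W : \mc{P}(\mf{R}) \to \mc{P}(\mf{T})$ is the push-forward under $x \mapsto e^{-ix}$. We call a subset of $\mc{P}(\mf{R})$ a \emph{wrapping semigroup} if it is closed under the free additive convolution $\boxplus$, and any two of its elements satisfy
\[
W(\mu_1 \boxplus \mu_2) = W(\mu_1) \boxtimes W(\mu_2),
\]
where $\boxtimes$ is the free multiplicative convolution.
\end{Defn}

Free variables do not commute, and $\mc{P}(\mf{R})$ itself is not a wrapping semigroup. Several substitutes for the exponential map are known. Those of Mastnak and Nica \cite{MN}, and of Friedrich and McKay (see \cite{Fri}), act on power series. C\'ebron \cite{Ceb} defined a homomorphism between the freely infinitely divisible measures on $\mf{R}$ and on $\mf{T}$ by wrapping their L\'evy measures, and Hasebe and Huang \cite{HH} gave a bi-free version.

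The work closest to ours is that of Anshelevich and Arizmendi \cite{AA}. They considered the class $\mc{L}$ of measures whose reciprocal Cauchy transform commutes with translation by $2\pi$. Their main theorem says that $\mc{L}$ is a wrapping semigroup, and that on $\mc{L}$ the map $W$ also respects Boolean convolution, monotone convolution, and subordination. See \cite{AH18} for an application to unitary L\'evy processes. The image $W(\mc{L})$ is the class $\ID$ of Boolean infinitely divisible measures with non-zero mean. In terms of the Schur function $s_\nu$ of a measure $\nu$, this is the requirement that $s_\nu$ have no zeros in the unit disk. Applications of the theorem inherit this hypothesis, and we know of no earlier wrapping semigroup larger than $\mc{L}$.

In this paper, we show that for free convolution, zeros of $s_\nu$ are not by themselves an obstruction. We construct a wrapping semigroup $\mc{M} \supset \mc{L}$ with
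\[
W(\mc{M}) = \ID \cup \set{\nu \in \mc{P}(\mf{T}) : \norm{s_\nu}_\infty \leq \rho},
\]
where $\rho > 0$ is an absolute constant (Theorem~\ref{Thm:Main}). This is enough to handle arbitrary measures on the circle. The substitution $s_\nu(v) \mapsto s_\nu(rv)$ defines an injective endomorphism $D_r$ of $(\mc{P}(\mf{T}), \boxtimes)$, and for $r = \rho/2$ its whole range lies in $W(\mc{M})$. So every $\nu \in \mc{P}(\mf{T})$ has a lift $\widetilde{\nu} \in \mc{P}(\mf{R})$, and
\[
\nu_1 \boxtimes \cdots \boxtimes \nu_p = D_r^{-1} W(\widetilde{\nu}_1 \boxplus \cdots \boxplus \widetilde{\nu}_p)
\]
with no assumption on the $\nu_i$, not even on their means (Corollary~\ref{Cor:All}).

One would like to take $r = 1$ here, and to treat the three convolutions together. We prove that neither is possible.
\begin{itemize}
\item
No wrapping semigroup, whether or not it contains $\mc{L}$, has dense image in $\mc{P}(\mf{T})$. Moreover, $r$ and $\rho$ cannot be taken close to $1$ (Theorem~\ref{Thm:Not-dense}).
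\item
A measure can be adjoined to $\mc{L}$ exactly when it is compatible with the lift of the free unitary Brownian motion (Theorem~\ref{Thm:Criterion}). Unless it is already in $\mc{L}$, its wrapping then satisfies the Szeg\H{o} condition (Theorem~\ref{Thm:Szego}).
\item
For Boolean convolution, monotone convolution, and subordination, $\mc{L}$ is the largest class containing the point masses on which $W$ is a homomorphism (Theorem~\ref{Thm:Boolean}).
\end{itemize}
Our value $\rho = e^{-72}$ is chosen to keep the estimates short. We do not determine the best $\rho$ or $r$.

Here is an outline. Section~\ref{Section:Background} fixes notation and derives formulas for the moments of wrapped convolutions. In Section~\ref{Section:Class} we construct $\mc{M}$. The key object is an invertible bounded analytic function, all of whose non-zero powers are annihilated by a weighted periodization. The homomorphism theorem and the results on enlarging $\mc{L}$ are in Section~\ref{Section:Homomorphism}. Section~\ref{Section:Applications} applies them to the question of how much of $\mc{P}(\mf{T})$ can be reached.

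\section{Background}
\label{Section:Background}

\subsection{Transforms on the line}

For $y \geq 0$ let $\mf{C}^+_y = \set{z : \Imm z > y}$, and let $\mf{C}^+ = \mf{C}^+_0$. By a half-plane we mean one of these sets. For $\mu \in \mc{P}(\mf{R})$, put
\[
\widehat{\mu}(t) = \int e^{-itx} \,d\mu(x), \quad G_\mu(z) = \int \frac{d\mu(x)}{z - x}, \quad F_\mu = \frac{1}{G_\mu}, \quad \phi_\mu(w) = F_\mu^{-1}(w) - w.
\]
We use the following facts from \cite{BV}. An analytic map $F : \mf{C}^+ \to \mf{C}^+$ is of the form $F_\mu$ if and only if $\Imm F(iy)/y \to 1$ as $y \to \infty$, and then $\Imm F(z) \geq \Imm z$. The function $\phi_\mu$ is defined in a truncated cone at infinity, where it is $o(w)$. The operation $\boxplus$ is weakly continuous, and $\phi_{\mu \boxplus \lambda} = \phi_\mu + \phi_\lambda$. The transforms $\phi_\mu$ of $\boxplus$-infinitely divisible measures are exactly the analytic functions on $\mf{C}^+$ with $\Imm \phi \leq 0$ and $\phi(iy) = o(y)$.

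The Boolean and monotone convolutions are given by $F_{\mu \uplus \lambda}(z) = F_\mu(z) + F_\lambda(z) - z$ and $F_{\mu \rhd \lambda} = F_\mu \circ F_\lambda$. By subordination \cite{Bia98}, there is a probability measure $\mf{A}_\mu(\lambda)$, in the notation of \cite{AH16}, such that
\begin{equation}
\label{Subordination}
\mu \boxplus \lambda = \mu \rhd \mf{A}_\mu(\lambda), \qquad \phi_{\mf{A}_\mu(\lambda)} = \phi_\lambda \circ F_\mu.
\end{equation}

\subsection{Transforms on the circle}

For $\nu \in \mc{P}(\mf{T})$ and $v$ in the unit disk $\mf{D}$, put
\[
m_N(\nu) = \int \zeta^N d\nu(\zeta), \quad \psi_\nu(v) = \sum_{N \geq 1} m_N(\nu) v^N, \quad \eta_\nu = \frac{\psi_\nu}{1 + \psi_\nu}, \quad s_\nu(v) = \frac{\eta_\nu(v)}{v}.
\]
Thus $m_N(W(\mu)) = \widehat{\mu}(N)$. The map $\nu \mapsto s_\nu$ is a homeomorphism onto the set of analytic functions on $\mf{D}$ bounded by $1$, with locally uniform convergence. The Haar measure $\haar$ corresponds to $s = 0$. If the mean $m_1(\nu) = s_\nu(0)$ is not zero, define $T_\nu$ near $0$ by
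\[
T_\nu(\eta_\nu(v)) = s_\nu(v).
\]
This is the reciprocal of the $\Sigma$-transform, so $T_{\nu \boxtimes \sigma} = T_\nu T_\sigma$ \cite{Voi}. The operation $\boxtimes$ is weakly continuous, and measures with non-zero mean are dense.

The Boolean and monotone convolutions are given by $s_{\nu \utimes \sigma} = s_\nu s_\sigma$ and $\eta_{\nu \circlearrowright \sigma} = \eta_\nu \circ \eta_\sigma$. For $m_1(\sigma) \neq 0$, the subordination distribution $\mf{B}_\sigma(\nu) \in \mc{P}(\mf{T})$ is determined by $\sigma \boxtimes \nu = \sigma \circlearrowright \mf{B}_\sigma(\nu)$ \cite{Bia98,AH16}. By \cite{Fra}, the $\utimes$-infinitely divisible measures other than $\haar$ form the class
\[
\ID = \set{\nu \in \mc{P}(\mf{T}) : s_\nu \text{ has no zeros in } \mf{D}}.
\]

\subsection{The class $\mc{L}$}

Let
\[
\mc{L} = \set{\mu \in \mc{P}(\mf{R}) : F_\mu(z + 2\pi) = F_\mu(z) + 2\pi}.
\]
It is equivalent to require that $e^{iF_\mu}$ be $2\pi$-periodic. Indeed, in that case $F_\mu(z + 2\pi) - F_\mu(z)$ is constant, and the constant is $2\pi$ because $F_\mu' \to 1$ non-tangentially at infinity.

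\begin{Thm}[{\cite[Lemma 9, Theorems 20 and 22]{AA}}]
\label{Thm:AA}
The class $\mc{L}$ is closed under $\boxplus$, $\uplus$, $\rhd$, and $\mf{A}$, and on $\mc{L}$ the map $W$ takes these operations to $\boxtimes$, $\utimes$, $\circlearrowright$, and $\mf{B}$. Moreover $W(\mc{L}) = \ID$, and $e^{iF_\lambda(z)} = \eta_{W(\lambda)}(e^{iz})$ for $\lambda \in \mc{L}$.
\end{Thm}

The last identity gives
\begin{equation}
\label{Phi-L}
e^{-i\phi_\lambda(w)} = T_{W(\lambda)}(e^{iw}), \qquad \lambda \in \mc{L},
\end{equation}
so $\phi_\lambda$ extends to a half-plane with bounded imaginary part. An important example is the $\boxplus$-infinitely divisible measure $\gamma_t \in \mc{L}$, $t > 0$, and its wrapping $\beta_t = W(\gamma_t)$, where
\[
\phi_{\gamma_t}(w) = \frac{t}{2} \cot \frac{w}{2}, \qquad T_{\beta_t}(u) = \exp\left( - \frac{t}{2} \, \frac{1 + u}{1 - u} \right).
\]
The $\beta_t$ are the distributions of the free unitary Brownian motion. For $t < 4$, the support of $\beta_t$ is a proper arc \cite{Bia97}.

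\subsection{Moment formulas}

Let $f$ be bounded and analytic on $\mf{C}^+_y$. For $\mu \in \mc{P}(\mf{R})$, $t \in \mf{R}$, and $y' > y$, define
\[
\ell^\mu_t(f) = \frac{1}{2\pi} \int_{\mf{R} + iy'} e^{-itz} f(z) G_\mu'(z) \,dz, \qquad
\ell_t(f) = \ell_t^{\delta_0}(f) = - \frac{1}{2\pi} \int_{\mf{R} + iy'} e^{-itw} f(w) \frac{dw}{w^2}.
\]
By Fubini's theorem,
\begin{equation}
\label{Mixture}
\ell_t^\mu(f) = \int e^{-itx} \, \ell_t\bigl(f(x + \cdot)\bigr) \,d\mu(x).
\end{equation}
Moving the contour shows that these numbers do not depend on $y'$, and that they vanish for $t \leq 0$. Also $\ell_t(1) = t$ for $t > 0$, and $\ell_t(e^{iaw} f) = \ell_{t-a}(f)$ for $a \geq 0$. For integer $t$ they are Fourier coefficients:
\begin{equation}
\label{Periodization}
\sum_{n \in \mf{Z}} f(z + 2\pi n) \, G_\mu'(z + 2\pi n) = \sum_{N \geq 1} \ell_N^\mu(f) \, e^{iNz}, \qquad z \in \mf{C}^+_y.
\end{equation}
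In particular,
\begin{equation}
\label{Periodization-1}
\sum_{n \in \mf{Z}} G_\mu'(z + 2\pi n) = v \, \psi_{W(\mu)}'(v), \qquad v = e^{iz}.
\end{equation}

The next two lemmas are forms of Lagrange inversion.

\begin{Lemma}
\label{Lemma:Additive}
Let $\mu, \lambda \in \mc{P}(\mf{R})$ and $t > 0$.
\begin{enumerate}
\item
If $\phi_\lambda$ extends analytically to a half-plane, with imaginary part bounded above, then $t \, \widehat{\lambda}(t) = \ell_t(e^{-it\phi_\lambda})$.
\item
If $\phi_\lambda \circ F_\mu$ has such an extension, then $t \, \widehat{\mu \boxplus \lambda}(t) = \ell_t^\mu(e^{-it \phi_\lambda \circ F_\mu})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose $\Imm \phi_\lambda \leq C$ on $\mf{C}^+_y$. Fix $y' > y$, and let $z = iR$ with $R > y' + C$ large. Then $f(w) = z - \phi_\lambda(w)$ maps $\mf{C}^+_y$ to itself and fixes $F_\lambda(z)$. It is not the identity, so it has no other fixed point.

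We claim that $\abs{f(w) - w}$ is bounded away from zero for $\Imm w \geq y'$ and $\abs{w}$ large. Otherwise $f(w_n) - w_n \to 0$ for some $w_n \to \infty$ with $\Imm w_n \geq y'$. Passing to the limit in the Schwarz--Pick inequality
\[
\frac{\abs{f(w_n) - f(w)}^2}{(\Imm f(w_n) - y)(\Imm f(w) - y)} \leq \frac{\abs{w_n - w}^2}{(\Imm w_n - y)(\Imm w - y)}
\]
gives $\Imm f(w) \geq \Imm w$ for all $w$. This is impossible, since $f(w) = o(w)$ on the imaginary axis.

So we may close the contour upwards in the following computation:
\[
\int_0^\infty e^{itz} \ell_t(e^{-it\phi_\lambda}) \,dt
= \frac{1}{2\pi i} \int_{\mf{R} + iy'} \frac{dw}{(z - w - \phi_\lambda(w)) \, w^2}
= - \frac{F_\lambda'(z)}{F_\lambda(z)^2}.
\]
The right-hand side is $G_\lambda'(z) = \int_0^\infty e^{itz} \, t \, \widehat{\lambda}(t) \,dt$. Now use uniqueness of the Laplace transform for continuous functions of exponential growth.

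(b) Let $\omega = \mf{A}_\mu(\lambda)$. Comparing Cauchy transforms in \eqref{Subordination} gives $\mu \boxplus \lambda = \int (\delta_x \rhd \omega) \,d\mu(x)$. Since $\phi_{\delta_x \rhd \omega}(w) = x + \phi_\omega(x + w)$, the result follows from (a) and \eqref{Mixture}.
\end{proof}

Write $[v^n]$ for the coefficient of $v^n$. For $s$ analytic near zero and $0 \leq n < N$, put
\[
c_{N,n}(s) = \frac{N}{N - n} \, [v^n] \, s(v)^{N-n}.
\]
This is a \emph{polynomial} in the Taylor coefficients of $s$.

\begin{Lemma}
\label{Lemma:Multiplicative}
Let $N \geq 1$.
\begin{enumerate}
\item
If $m_1(\nu) \neq 0$, then $[u^n] \, T_\nu(u)^N = c_{N,n}(s_\nu)$ for $0 \leq n < N$.
\item
For all $\nu_0, \ldots, \nu_p \in \mc{P}(\mf{T})$,
\[
N m_N(\nu_0 \boxtimes \cdots \boxtimes \nu_p) = \sum_{n=0}^{N-1} (N - n) \sum_{n_0 + \cdots + n_p = n} \ \prod_{j=0}^p c_{N,n_j}(s_{\nu_j}).
\]
\item
If $\nu = W(\mu)$, $m_1(\sigma) \neq 0$, and $p \geq 0$ is an integer, then
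\[
N m_N(\nu^{\boxtimes (p+1)} \boxtimes \sigma) = \ell_N^\mu \Bigl( s_\nu(e^{iz})^{Np} \, T_\sigma\bigl(\eta_\nu(e^{iz})\bigr)^N \Bigr).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume first that all means are non-zero. We compute residues at zero using the substitution $u = \eta_\nu(v)$, under which $T_\nu(u)/u = 1/v$. It gives
\[
[u^n] \, T_\nu(u)^N = \frac{1}{N-n} \Res \, v^{-N} d\bigl(\eta_\nu^{N-n}\bigr) = \frac{N}{N-n} [v^N] \, \eta_\nu^{N-n},
\]
which is (a). It also gives
\begin{equation}
\label{Residue}
N m_N(\nu) = \Res \, v^{-N} d\psi_\nu = \Res \frac{T_\nu(u)^N du}{u^N (1-u)^2} = \sum_{n=0}^{N-1} (N-n) \, [u^n] \, T_\nu(u)^N.
\end{equation}
Applied to $\nu_0 \boxtimes \cdots \boxtimes \nu_p$, this yields (b). Applied to $\nu^{\boxtimes (p+1)} \boxtimes \sigma$, and followed by the substitution $u = \eta_\nu(v)$, it yields
\[
N m_N(\nu^{\boxtimes (p+1)} \boxtimes \sigma) = [v^N] \ s_\nu(v)^{Np} \, T_\sigma(\eta_\nu(v))^N \, v \, \psi_\nu'(v).
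\]
This identity extends by continuity to all $\nu$, and (b) extends to all $\nu_j$. Finally, (c) follows from \eqref{Periodization} and \eqref{Periodization-1}.
\end{proof}

\section{The class $\mc{M}$}
\label{Section:Class}

A lift of $\nu$ in $\mc{L}$ has $e^{i(F(z) - z)} = s_\nu(e^{iz})$, which is impossible when $s_\nu$ has zeros. We will add to the right-hand side a term which keeps it away from zero, but does not affect any moment of the wrapping.

\begin{Prop}
\label{Prop:g}
There is an analytic function $g$ on $\mf{C}^+_{41}$ such that
\begin{equation}
\label{g-bounds}
\bigl\vert \log \abs{g} + 57 \bigr\vert \leq 14.3, \qquad \abs{g'/g} \leq 1/4,
\end{equation}
and
\begin{equation}
\label{g-moments}
\ell_N(g^j) = 0 \quad \text{for all integers } N \geq 1 \text{ and } j \neq 0.
\end{equation}
\end{Prop}

\begin{proof}
Let $X$ be the Banach algebra, under convolution, of locally finite complex measures $\tau$ on $[0,\infty)$ with $\norm{\tau} = \int e^{-40x} \,d\abs{\tau}(x) < \infty$. Put $a = 2\pi/\log 2$ and $\zeta = -iw$. For $\norm{\tau} \leq e^{-20}$ and $\Ree \zeta > 40$, define
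\[
q(\zeta) = \int e^{-x\zeta} \,d\tau(x), \qquad g_0(w) = (\zeta - q(\zeta))^{ia},
\]
using the principal branch. For $\Ree \zeta > 41$ we have $\abs{q}, \abs{q'} \leq e^{-20}$. Hence
\[
\bigl\vert \log \abs{g_0} \bigr\vert \leq \frac{\pi a}{2} < 14.3, \qquad \abs{\frac{g_0'}{g_0}} \leq \frac{a (1 + e^{-20})}{40} < \frac{1}{4}.
\]
So $g = e^{-57} g_0$ satisfies \eqref{g-bounds}. It remains to choose $\tau$ so that \eqref{g-moments} holds.

\emph{Step 1: the equations.} Let $b = iaj$, where $j$ is a non-zero integer. Note that $2^b = 1$. The binomial series
\[
g_0^j = \sum_{k \geq 0} \frac{\Gamma(k - b)}{k! \, \Gamma(-b)} \, q(\zeta)^k \zeta^{b-k}
\]
converges uniformly. By Laplace inversion, $\ell_t(\zeta^{b-k}) = t^{k+1-b}/\Gamma(k+2-b)$ for $t > 0$. Therefore
\begin{equation}
\label{Equations}
(1-b)(2-b) \Gamma(-b) \, \ell_N(g_0^j) = \sum_{k \geq 0} \frac{d_k(b)}{k!} \int_{[0,N)} (N - x)^{k+1-b} \,d\tau^{\ast k}(x),
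\end{equation}
where $\tau^{\ast 0} = \delta_0$ and
\[
d_k(b) = \frac{(1-b)(2-b)}{(k-b)(k+1-b)}.
\]

There are signed measures $\sigma_k$ on $(0,\infty)$, independent of $j$ and of total variation at most $4$, with $d_k(b) = \int t^{-b} \,d\sigma_k(t)$. For $k = 0$ we have $d_0(b) = 1 - 2/b$. Since $2^b = 1$, we may take
\[
\sigma_0 = \delta_1 + 2 (\log_2 t) \, \mathbf{1}_{[1,2]}(t) \, \frac{dt}{t}.
\]
For $k \geq 1$ we have
\[
d_k(b) = \left(1 - \frac{k-1}{k-b}\right) \left(1 - \frac{k-1}{k+1-b}\right).
\]
So we may take for $\sigma_k$ the multiplicative convolution of $\delta_1 - (k-1) t^{k-1} \mathbf{1}_{(0,1)} \,dt$ and $\delta_1 - (k-1) t^{k} \mathbf{1}_{(0,1)} \,dt$.

\emph{Step 2: reduction to a fixed point.} Note that $d_1 = 1$. We use the part of the term $k = 1$ in \eqref{Equations} which comes from $x \in (N-1,N)$ to cancel everything else, for all $j$ at once. Put $A_{N,k} = [0,N-1]$ for $k = 0, 1$, and $A_{N,k} = [0,N)$ for $k \geq 2$. For $t > 0$, let $\kappa(t)$ be the unique point of $2^{\mf{Z}} t$ in $(1/8, 1/4]$, so that $\kappa(t)^{-b} = t^{-b}$. For $\theta \in X$, define a measure $R_k \theta$ by
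\[
\int f \,d(R_k \theta) = \sum_{N \geq 1} \int_{A_{N,k}} \int \frac{f\bigl(N - \kappa((N-x)t)\bigr)}{\kappa((N-x)t)^2} \, (N - x)^{k+1} \,d\sigma_k(t) \,d\theta(x).
\]
The $N$th term is concentrated on $(N-1,N)$, and so
\[
\int_{(N-1,N)} (N - x)^{2-b} \,d(R_k \theta)(x) = d_k(b) \int_{A_{N,k}} (N - x)^{k+1-b} \,d\theta(x).
\]
Consequently the right-hand side of \eqref{Equations} vanishes for all $N$ and $j$ as soon as
\begin{equation}
\label{Fixed-point}
\tau = - \sum_{k \geq 0} \frac{1}{k!} R_k(\tau^{\ast k}).
\end{equation}

\emph{Step 3: contraction.} From $1/8 < \kappa \leq 1/4$ and $(N-x)^{k+1} \leq (k+1)! \, e^{N-x}$, we get the following bound for the norm of the linear operator $R_k$ on $X$:
\[
\norm{R_k} \leq 4 \cdot 64 \, e^{10} (k+1)! \, \sup_{x \geq 0} \sum_{N : \, x \in A_{N,k}} e^{-39(N-x)}.
\]
The supremum is at most $2$ for all $k$, and at most $2e^{-39}$ for $k = 0,1$. Hence
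\[
\norm{R_0}, \norm{R_1} \leq 1024 \, e^{-29} < e^{-22}, \qquad \norm{R_k} \leq 512 \, e^{10} (k+1)!.
\]
On the ball $\norm{\tau} \leq e^{-20}$, the right-hand side of \eqref{Fixed-point} thus has Lipschitz constant at most
\[
e^{-22} + 512 \, e^{10} \sum_{k \geq 2} k (k+1) e^{-20(k-1)} \leq e^{-22} + 3584 \, e^{-10} < \frac{1}{2}.
\]
Its value at $\tau = 0$ has norm at most $e^{-22} < e^{-20}/2$. So it is a contraction of this ball, and \eqref{Fixed-point} has a solution.
\end{proof}

\begin{Remark}
By \eqref{Periodization}, property \eqref{g-moments} says that
\[
\sum_{n \in \mf{Z}} \frac{g(w + 2\pi n)^j}{(w + 2\pi n)^2} = 0, \qquad j \neq 0.
\]
For each $w$ we obtain a discrete measure which acts on polynomials as a multiple of $\delta_0$, although its atoms stay away from $0$. Measures of this kind go back to Wolff \cite{Wol}, and were studied by Brown, Shields, and Zeller \cite{BSZ}. Their existence suggested the proposition. The additional difficulty here is that the weights are prescribed, and the atoms must be values of a single analytic function.
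\end{Remark}

Fix such a function $g$ and a branch of $\log g$. Put
\[
\rho = e^{-72}, \qquad \mc{U} = \set{\nu \in \mc{P}(\mf{T}) : \norm{s_\nu}_\infty \leq \rho}.
\]
By \eqref{g-bounds}, $2\rho \leq \abs{g} \leq e^{-42}$. The set $\mc{U}$ contains every $\nu$ with $\sum_{N \geq 1} \abs{m_N(\nu)} \leq \rho/2$. Also, every Blaschke sequence is the zero set of $s_\nu$ for some $\nu \in \mc{U}$.

\begin{Lemma}
\label{Lemma:Lift}
For each $\nu \in \mc{U}$ there is a measure $\Lambda(\nu) \in \mc{P}(\mf{R})$ whose transform $F = F_{\Lambda(\nu)}$ satisfies
\begin{equation}
\label{Lift}
e^{i(F(z) - z)} = g(F(z)) + s_\nu(e^{iz}), \qquad z \in \mf{C}^+.
\end{equation}
The function $\phi = \phi_{\Lambda(\nu)}$ extends to a half-plane with bounded imaginary part, and for every $N \geq 1$,
\begin{equation}
\label{Expansion}
e^{-iN\phi(w)} = \sum_{n=0}^{N-1} c_{N,n}\bigl(g(w) + s_\nu\bigr) \, e^{inw} + O(e^{iNw}).
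\end{equation}
Here $g(w) + s_\nu$ is the function $v \mapsto g(w) + s_\nu(v)$, and $O(e^{iNw})$ stands for $e^{iNw}$ times a bounded analytic function on a half-plane.
\end{Lemma}

\begin{proof}
For $z \in \mf{C}^+$ and $w \in \mf{C}^+_{41}$, let
\[
K_z(w) = z - i \log g(w) - i \log\left(1 + \frac{s_\nu(e^{iz})}{g(w)}\right),
\]
with the principal branch in the last term. Since $\rho \leq \abs{g(w) + s_\nu(e^{iz})} \leq \frac{3}{2} e^{-42}$,
\[
41.5 \leq \Imm K_z(w) - \Imm z \leq 72.
\]
Also $\abs{K_z'} \leq 2 \abs{g'/g} \leq 1/2$. So $K_z$ is a contraction of $\set{\Imm w \geq 41.5}$. Its fixed point $F(z)$ is a locally uniform limit of iterates, and so is analytic in $z$. It satisfies \eqref{Lift} and $0 < \Imm F(z) - \Imm z \leq 72$. Thus $F$ is the transform of a probability measure $\Lambda(\nu)$.

Now let $\frac{3}{2}\rho < \abs{\xi} < \frac{1}{2}$. Then $\rho/2 \leq \abs{\xi + s_\nu} \leq 1$, so $\xi + s_\nu$ is the Schur function of a measure $\nu_\xi$ with non-zero mean. By Rouch\'e's theorem, for $\abs{u} < \rho/2$ the equation $v (\xi + s_\nu(v)) = u$ has exactly one root $v(\xi,u) \in \mf{D}$, counted with multiplicity. Therefore
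\[
T(\xi,u) := \xi + s_\nu(v(\xi,u))
\]
is jointly analytic, has modulus between $\rho/2$ and $1$, and equals $T_{\nu_\xi}(u)$ for small $u$.

Let $w = F(z)$ be far out in a truncated cone. Equation \eqref{Lift} says that $e^{iz} = v(g(w), e^{iw})$, and so
\[
e^{-i\phi(w)} = e^{i(w - z)} = T(g(w), e^{iw}).
\]
The right-hand side is analytic on $\mf{C}^+_{74}$, and bounded away from $0$ and $\infty$. Taking a logarithm gives the extension of $\phi$. To get \eqref{Expansion}, expand $T(\xi,u)^N$ in powers of $u$. The first $N$ coefficients are given by Lemma~\ref{Lemma:Multiplicative}(a), and Cauchy's estimates bound the remainder uniformly in $\xi$.
\end{proof}

\begin{Defn}
Let
\[
\mc{M} = \set{\lambda \boxplus \Lambda(\nu_1) \boxplus \cdots \boxplus \Lambda(\nu_p) : \lambda \in \mc{L}, \ p \geq 0, \ \nu_1, \ldots, \nu_p \in \mc{U}}.
\]
\end{Defn}

\section{The homomorphism}
\label{Section:Homomorphism}

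\subsection{Free convolution on $\mc{M}$}

\begin{Thm}
\label{Thm:Main}
For $\lambda \in \mc{L}$ and $\nu_1, \ldots, \nu_p \in \mc{U}$,
\begin{equation}
\label{Main}
W\bigl(\lambda \boxplus \Lambda(\nu_1) \boxplus \cdots \boxplus \Lambda(\nu_p)\bigr) = W(\lambda) \boxtimes \nu_1 \boxtimes \cdots \boxtimes \nu_p.
\end{equation}
Thus $\mc{M}$ is a wrapping semigroup which strictly contains $\mc{L}$, and $W(\mc{M}) = \ID \cup \mc{U}$.
\end{Thm}

\begin{proof}
Let $\mu = \lambda \boxplus \Lambda(\nu_1) \boxplus \cdots \boxplus \Lambda(\nu_p)$ and $\nu_0 = W(\lambda)$. Fix $N \geq 1$. For $0 \leq n < N$, consider the polynomial
\[
C_n(\xi) = \sum_{n_0 + \cdots + n_p = n} c_{N,n_0}(s_{\nu_0}) \prod_{j=1}^p c_{N,n_j}(\xi + s_{\nu_j}).
\]
By \eqref{Phi-L} and Lemma~\ref{Lemma:Multiplicative}(a),
\[
e^{-iN\phi_\lambda(w)} = \sum_{n=0}^{N-1} c_{N,n}(s_{\nu_0}) \, e^{inw} + O(e^{iNw}).
\]
Multiplying this by the expansions \eqref{Expansion} for $\nu_1, \ldots, \nu_p$, we obtain
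\[
e^{-iN\phi_\mu(w)} = \sum_{n=0}^{N-1} C_n(g(w)) \, e^{inw} + O(e^{iNw}).
\]
The function $\phi_\mu$ has bounded imaginary part on a half-plane, so Lemma~\ref{Lemma:Additive}(a) applies. The functional $\ell_N$ annihilates the remainder, because $\ell_0 = 0$. Hence
\[
N m_N(W(\mu)) = \sum_{n=0}^{N-1} \ell_{N-n}\bigl(C_n(g)\bigr) = \sum_{n=0}^{N-1} (N - n) \, C_n(0),
\]
where the last step uses \eqref{g-moments}. By Lemma~\ref{Lemma:Multiplicative}(b), this equals $N m_N(\nu_0 \boxtimes \cdots \boxtimes \nu_p)$. So \eqref{Main} holds, and by Theorem~\ref{Thm:AA}, $\mc{M}$ is a wrapping semigroup.

Taking $p = 0$, or $\lambda = \delta_0$ and $p = 1$, shows that $W(\mc{M}) \supset \ID \cup \mc{U}$. For the reverse inclusion it suffices to check that $\nu \boxtimes \sigma \in \mc{U}$ whenever $\nu \in \mc{U}$. If $m_1(\nu) \neq 0$, this follows from $\eta_{\nu \boxtimes \sigma} = \eta_\nu \circ \eta_{\mf{B}_\nu(\sigma)}$ and $\norm{s}_\infty = \norm{\eta}_\infty$. Such $\nu$ are dense in the closed set $\mc{U}$.
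\end{proof}

\begin{Example}
There is no largest wrapping semigroup. By \eqref{Lift}, the measure $\mu = \Lambda(\haar)$ has $e^{-i\phi_\mu} = g$. The function $e^{-114}/g$ also satisfies \eqref{g-bounds} and \eqref{g-moments}. So it gives a second wrapping semigroup containing $\mc{L}$, and in it a lift $\mu'$ of $\haar$. Now $e^{-i\phi_{\mu \boxplus \mu'}} = e^{-114}$, so $\mu \boxplus \mu'$ is a Cauchy distribution. Its wrapping has non-zero mean, while $W(\mu) \boxtimes W(\mu') = \haar$.
\end{Example}

\subsection{Measures which can be adjoined to $\mc{L}$}

In this subsection $\mu \in \mc{P}(\mf{R})$ is fixed, and we abbreviate $F = F_\mu$, $G = G_\mu$, $\nu = W(\mu)$, $\eta = \eta_\nu$. For $z \in \mf{C}^+$, let
\[
L_z(f) = \sum_{n \in \mf{Z}} \Bigl[ f\bigl(e^{iF(z + 2\pi n)}\bigr) - f\bigl(\eta(e^{iz})\bigr) \Bigr] G'(z + 2\pi n).
\]
This is integration of $f$ against a finite complex measure on the disk $\abs{u} \leq e^{-\Imm z}$. If $\mu \in \mc{L}$, every term of the sum is zero.

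\begin{Thm}
\label{Thm:Criterion}
The following are equivalent.
\begin{enumerate}
\item
Some wrapping semigroup contains both $\mc{L}$ and $\mu$.
\item
$W(\mu \boxplus \gamma_t) = \nu \boxtimes \beta_t$ for all rational $t > 0$.
\item
$L_z(f) = 0$ for all $z \in \mf{C}^+$ and all polynomials $f$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b) holds because $\gamma_t \in \mc{L}$.

(b) $\Rightarrow$ (c). Let $f_t = T_{\beta_t}$, with $t > 0$ rational. Compare the $N$th moments in (b) at time $t/N$, using Lemmas~\ref{Lemma:Additive}(b) and~\ref{Lemma:Multiplicative}(c). This gives
\[
\ell_N^\mu\bigl(f_t(e^{iF(z)})\bigr) = \ell_N^\mu\bigl(f_t(\eta(e^{iz}))\bigr), \qquad N \geq 1.
\]
By \eqref{Periodization}, $L_z(f_t) = 0$. The left-hand side is an entire function of $t$, so it vanishes identically. Differentiating at $t = 0$, we see that $L_z$ annihilates all polynomials in $(1+u)/(1-u)$. These approximate any polynomial in $u$ uniformly on the disk $\abs{u} \leq e^{-\Imm z}$.

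(c) $\Rightarrow$ (a). Let $\lambda \in \mc{L}$, $p \geq 0$, $N \geq 1$, and $f(u) = u^{Np} \, T_{W(\lambda)}(u)^N$. The function
\[
\phi_{\mu^{\boxplus p} \boxplus \lambda}(F(z)) = p (z - F(z)) + \phi_\lambda(F(z))
\]
extends to a half-plane with imaginary part bounded above. So the same two lemmas give
\begin{align*}
N m_N\bigl(W(\mu^{\boxplus (p+1)} \boxplus \lambda)\bigr) & = \ell_N^\mu\bigl(e^{-iNpz} f(e^{iF(z)})\bigr), \\
N m_N\bigl(\nu^{\boxtimes (p+1)} \boxtimes W(\lambda)\bigr) & = \ell_N^\mu\bigl(e^{-iNpz} f(\eta(e^{iz}))\bigr).
\end{align*}
Expanding $f$ in its Taylor series shows that $L_z(f) = 0$ for large $\Imm z$. By \eqref{Periodization}, the two right-hand sides agree. Hence $\set{\mu^{\boxplus p} \boxplus \lambda : p \geq 0, \lambda \in \mc{L}}$ is a wrapping semigroup.
\end{proof}

\begin{Thm}
\label{Thm:Szego}
Suppose that $\mu$ satisfies the conditions of Theorem~\ref{Thm:Criterion}, and $\mu \notin \mc{L}$. Let $p$ be the density of its absolutely continuous part. Then $\log p$ is locally integrable on $\mf{R}$. In particular, $\nu$ satisfies the Szeg\H{o} condition $\int \log (d\nu^{ac}/d\haar) \,d\haar > -\infty$.
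\end{Thm}

\begin{proof}
For $\alpha \in \mf{D}$, let $f(u) = \alpha u/(1 - \alpha u)^2$ and
\[
\Psi(w) = \int_0^\infty \frac{f(e^{iw - t})}{(w + it)^2} \,dt, \qquad w \in \mf{C}^+.
\]
Then $\Psi'(w) = i f(e^{iw})/w^2$ and $\abs{\Psi(w)} \leq C_\alpha \abs{w}^{-2}$. The quantity
\[
M(z)^2 := \sum_n \abs{G(z + 2\pi n)}^2 \leq \int \sum_n \frac{d\mu(x)}{\abs{z + 2\pi n - x}^2}
\]
is locally bounded on $\mf{C}^+$, and tends to $0$ as $\Imm z \to \infty$. We have
\begin{equation}
\label{Integrated}
\sum_n \Psi(F(z + 2\pi n)) = - \int_0^{\eta(e^{iz})} \frac{f(u)}{(1-u)^2} \,du.
\end{equation}
Indeed, both sides vanish as $\Imm z \to \infty$, and by \eqref{Periodization-1} their derivatives differ by $-i L_z(f) = 0$.

We next bound $\Ree \Psi$ from below. With $P(u) = u/(1-u)$, integration by parts gives
\[
\Psi(w) = \frac{P(\alpha e^{iw})}{w^2} - 2i \int_0^\infty \frac{P(\alpha e^{iw - t})}{(w + it)^3} \,dt.
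\]
Here $w^{-2} = \abs{w}^{-2} (1 - 2i \Imm w / w)$ and $\abs{P(\alpha e^{iw})} \leq 1/\Imm w$. Moreover, $\abs{w + it} \geq \abs{w}$ and $\int_0^\infty \abs{P(\alpha e^{iw - t})} \,dt \leq - \log(1 - \abs{\alpha})$. Therefore
\begin{equation}
\label{Psi-bound}
\Ree \Psi(w) \geq \frac{\Ree P(\alpha e^{iw})}{\abs{w}^2} - \frac{2}{\abs{w}^3} \left(1 + \log \frac{1}{1 - \abs{\alpha}}\right).
\end{equation}

Now fix $z$, choose $\alpha = \overline{e^{iF(z)}}$, and put $Q = 1/(1 - \abs{\alpha}^2) \geq 1$. Then $P(\alpha e^{iF(z)}) = Q - 1$, while $\Ree P \geq -1$ on $\mf{D}$. The last bracket in \eqref{Psi-bound} is at most $1 + \log(2Q) \leq 2\sqrt{Q}$. So the left-hand side of \eqref{Integrated} has real part at least
\[
Q \abs{G(z)}^2 - M(z)^2 - 4 \sqrt{Q} \, M(z)^3.
\]
For the right-hand side, use $\abs{1 - tu} \geq \abs{1-u}/2$ for $u \in \mf{D}$, $0 \leq t \leq 1$, together with $\abs{1 - \alpha u} \geq \abs{\overline{\alpha} - u}$. Its modulus is at most $16 \abs{B(z)}^{-2}$, where
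\[
B(z) = \bigl(e^{iF(z)} - \eta(e^{iz})\bigr) \bigl(1 - \eta(e^{iz})\bigr).
\]
It follows that $\sqrt{Q} \abs{G}^2 \leq M^2 + 4M^3 + 16 \abs{B}^{-2}$ at $z$. Since $-\Imm G = \abs{G}^2 \Imm F$ and $\Imm F \geq 1/(2Q)$, we conclude that
\begin{equation}
\label{Density-bound}
- \Imm G \geq \frac{\abs{G}^6}{2 \bigl(M^2 + 4M^3 + 16 \abs{B}^{-2}\bigr)^2} \quad \text{on } \mf{C}^+.
\end{equation}

It remains to pass to the boundary. The function $B$ is bounded and analytic, and it is not identically zero because $\mu \notin \mc{L}$. The function $G$ takes values in the lower half-plane. So the boundary values of $\log \abs{B}$ and $\log \abs{G}$ are locally integrable. Next, let $G^\ast(x) = \sup_{y > 0} \abs{G(x + iy)}$ and $M^\ast(x) = \sup_{y>0} M(x + iy)$. The Hardy--Littlewood maximal function and the maximal Hilbert transform are of weak type $(1,1)$ \cite[Chapters I and II]{Ste}, so the set $\set{G^\ast > t}$ has Lebesgue measure at most $C/t$. Hence
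\[
\int_0^{2\pi} \log\bigl(1 + M^\ast(x)^2\bigr) \,dx \leq \int_{\mf{R}} \log\bigl(1 + G^\ast(x)^2\bigr) \,dx \leq \int_0^\infty \frac{2C \,dt}{1 + t^2} < \infty,
\]
and $M^\ast$ is periodic. Since $-\Imm G(x + iy) \to \pi p(x)$ almost everywhere, \eqref{Density-bound} bounds $\log p$ from below by a locally integrable function. Also $\log p \leq p$. Finally, the density of $\nu$ at $e^{-ix}$ is at least $2\pi p(x)$.
\end{proof}

Thus for measures on the circle outside the Szeg\H{o} class, such as singular measures or those with a gap in the support, no enlargement of $\mc{L}$ reaches more than $\mc{L}$ does.

\subsection{Boolean and monotone convolutions}

\begin{Thm}
\label{Thm:Boolean}
For $\mu \in \mc{P}(\mf{R})$, the following are equivalent.
\begin{enumerate}
\item
$\mu \in \mc{L}$.
\item
$W(\lambda \rhd \mu) = W(\lambda) \circlearrowright W(\mu)$ for all $\lambda \in \mc{P}(\mf{R})$.
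\item
$W(\delta_a \rhd \mu) = W(\delta_a) \circlearrowright W(\mu)$ for all $a \in \mf{R}$.
\item
$W(\delta_a \uplus \mu) = W(\delta_a) \utimes W(\mu)$ for all $a \in \mf{R}$.
\item
$W(\mf{A}_{\delta_a}(\mu)) = \mf{B}_{W(\delta_a)}(W(\mu))$ for all $a \in \mf{R}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Conditions (c) and (d) are the same, since $\delta_a \rhd \mu = \delta_a \uplus \mu$ and $\delta_\zeta \circlearrowright \nu = \delta_\zeta \utimes \nu$. The measure $\mf{A}_{\delta_a}(\mu)$ is the translate of $\delta_{-a} \uplus \mu$ by $a$, and $\mf{B}_{\delta_\zeta}(\nu)$ is the rotation of $\delta_{\overline{\zeta}} \utimes \nu$ by $\zeta$. So (d) $\Leftrightarrow$ (e). Clearly (b) $\Rightarrow$ (c).

Periodizing the Poisson kernel of $\mf{C}^+$ gives, for any $\lambda \in \mc{P}(\mf{R})$,
\begin{equation}
\label{Poisson}
- \sum_n \Imm G_\lambda(z + 2\pi n) = \frac{1}{2} \Ree \frac{1 + \eta_{W(\lambda)}(e^{iz})}{1 - \eta_{W(\lambda)}(e^{iz})}.
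\end{equation}

(a) $\Rightarrow$ (b). We have $G_{\lambda \rhd \mu}(z + 2\pi n) = G_\lambda(F_\mu(z) + 2\pi n)$. So \eqref{Poisson} gives $\eta_{W(\lambda \rhd \mu)}(e^{iz}) = \eta_{W(\lambda)}(e^{iF_\mu(z)})$, since both sides are analytic and vanish at $i\infty$. Now use $e^{iF_\mu(z)} = \eta_{W(\mu)}(e^{iz})$.

(c) $\Rightarrow$ (a). Fix $z$, and put $w_n = F_\mu(z + 2\pi n)$ and $u = \eta_{W(\mu)}(e^{iz})$. Applying \eqref{Poisson} to $\delta_a \rhd \mu$, we get
\[
\sum_n \frac{\Imm w_n}{(a - w_n)(a - \overline{w_n})} = \frac{1 - \abs{u}^2}{2 (1 - e^{-ia} u)(1 - e^{ia} \overline{u})}, \qquad a \in \mf{R}.
\]
The series converges at $a = 0$ and $\Imm w_n \geq \Imm z$, so $\abs{w_n} \to \infty$. Hence both sides are meromorphic functions of $a \in \mf{C}$, and they agree. The left-hand side has a pole at $w_0$, since each $n$ with $w_n = w_0$ contributes the same residue $1/(2i)$. The poles of the right-hand side in $\mf{C}^+$ satisfy $e^{ia} = u$. Thus $e^{iF_\mu(z)} = \eta_{W(\mu)}(e^{iz})$ for every $z$. This function is periodic, so $\mu \in \mc{L}$.
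\end{proof}

\section{Applications}
\label{Section:Applications}

\subsection{Arbitrary measures on the circle}

For $0 < r \leq 1$, define $D_r : \mc{P}(\mf{T}) \to \mc{P}(\mf{T})$ by
\[
s_{D_r \nu}(v) = s_\nu(rv).
\]
This map is continuous and injective. For measures with non-zero mean, $T_{D_r \nu}(u) = T_\nu(ru)$. So by continuity, $D_r$ is a $\boxtimes$-homomorphism on all of $\mc{P}(\mf{T})$. It is the case $\eta_\sigma(v) = rv$ of the homomorphisms $\mf{B}_\sigma$ of Arizmendi and Hasebe \cite[Theorem 1.1]{AH16}.

\begin{Cor}
\label{Cor:All}
Let $0 < r \leq \rho/2$. Every $\nu \in \mc{P}(\mf{T})$ has a lift $\widetilde{\nu} \in \mc{M}$ with $W(\widetilde{\nu}) = D_r \nu$, and for all $\nu_1, \ldots, \nu_p \in \mc{P}(\mf{T})$,
\[
W(\widetilde{\nu}_1 \boxplus \cdots \boxplus \widetilde{\nu}_p) = D_r(\nu_1 \boxtimes \cdots \boxtimes \nu_p).
\]
Thus $D_r^{-1} \circ W$ is a continuous homomorphism from a subsemigroup of $(\mc{M}, \boxplus)$ onto $(\mc{P}(\mf{T}), \boxtimes)$.
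\end{Cor}

\begin{proof}
If $v \mapsto s_\nu(rv)$ has no zeros in $\mf{D}$, then $D_r \nu \in \ID$. If it vanishes at $v_0$, the Schwarz--Pick lemma gives
\[
\abs{s_\nu(rv)} \leq \abs{\frac{rv - rv_0}{1 - r^2 \overline{v_0} v}} \leq 2r \leq \rho,
\]
and so $D_r \nu \in \mc{U}$. Now apply Theorem~\ref{Thm:Main}. The inverse of $D_r$ is continuous on its range by compactness.
\end{proof}

With $\mc{L}$ in place of $\mc{M}$, the corollary fails for every $r > 0$, even for measures with non-zero mean: take $s_\nu(v) = (2v - r)/4$.

\subsection{The image is never dense}

To show that $D_r$ cannot be dispensed with, we need a compactness property of lifts. We obtain it by viewing a measure from a random one of its own points, a device familiar from the theory of local weak limits.

\begin{Lemma}
\label{Lemma:Tight}
Let $\mu_j \in \mc{P}(\mf{R})$, and suppose that $W(\mu_j \boxplus \mu_j)$ converges weakly to a measure $\sigma$ whose support is not all of $\mf{T}$. Then, after translating each $\mu_j$ by an element of $2\pi\mf{Z}$, a subsequence converges weakly to a probability measure.
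\end{Lemma}

\begin{proof}
Let $\mc{K}$ be the set of analytic functions $\Theta$ on $\mf{C}^+$ with $\abs{\Theta} \leq 1$ which either have no zeros or vanish identically. By the theorems of Montel and Hurwitz, it is compact for locally uniform convergence. By the Nevanlinna representation, the limit
\[
b(\Theta) = - \lim_{y \to \infty} y^{-1} \log \abs{\Theta(iy)} \in [0,\infty]
\]
exists, and $\abs{\Theta(w)} \leq e^{-b(\Theta) \Imm w}$. We claim that there is $\sigma_\Theta \in \mc{P}(\mf{T})$ with
\[
N m_N(\sigma_\Theta) = \ell_N(\Theta^N) \quad (N \geq 1), \qquad \sigma_\Theta \geq \min(b(\Theta),1) \, \haar.
\]
If $b = b(\Theta) \geq 1$, then $\Theta^N = O(e^{iNw})$, and we take $\sigma_\Theta = \haar$. If $b < 1$, then $\Theta(w) = e^{ibw} e^{-i(1-b)\phi_\lambda(w)}$ for a $\boxplus$-infinitely divisible $\lambda$. By Lemma~\ref{Lemma:Additive}(a),
\[
\ell_N(\Theta^N) = \ell_{(1-b)N}\bigl(e^{-i(1-b)N\phi_\lambda}\bigr) = (1-b) N \, \widehat{\lambda}\bigl((1-b)N\bigr).
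\]
So we take $\sigma_\Theta = (1-b) W(\lambda') + b \, \haar$, where $\lambda'$ is the dilation of $\lambda$ by $1-b$. This proves the claim. By dominated convergence, $\Theta \mapsto \sigma_\Theta$ is continuous.

Let $\Pi_j$ be the distribution on $\mc{K}$ of the function
\[
w \mapsto \exp\bigl(i (F_{\mu_j}(x + w) - w - 2x)\bigr)
\]
when $x$ has distribution $\mu_j$. Since $\phi_{\mu_j}(F_{\mu_j}(z)) = z - F_{\mu_j}(z)$, Lemma~\ref{Lemma:Additive}(b) and \eqref{Mixture} give $W(\mu_j \boxplus \mu_j) = \int \sigma_\Theta \,d\Pi_j(\Theta)$. Pass to a subsequence with $\Pi_j \to \Pi$. Then $\sigma = \int \sigma_\Theta \,d\Pi(\Theta)$. As $\sigma$ dominates no positive multiple of $\haar$, we have $b(\Theta) = 0$ for $\Pi$-almost every $\Theta$.

Let $0 < \eps < 1/64$. Choose $y$ so that the open set $\set{\Theta : \abs{\Theta(iy)} > e^{-\eps y}}$ has $\Pi$-measure greater than $1/2$. For all large $j$, the set of $x$ with
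\[
\Imm F_{\mu_j}(x + iy) < (1 + \eps) y
\]
then has $\mu_j$-measure greater than $1/2$. So it contains a point $x$ for which both $(-\infty,x]$ and $[x,\infty)$ have $\mu_j$-measure at least $1/4$. For $z = x + iy$, expanding the square gives
\[
\int \abs{\frac{F_{\mu_j}(z)}{z - t} - 1}^2 d\mu_j(t) = \frac{\Imm F_{\mu_j}(z)}{y} - 1 < \eps.
\]
Hence the bounded set $E = \set{t \in \mf{R} : \abs{F_{\mu_j}(z) - (z - t)} \leq \abs{z - t}/4}$ has $\mu_j(E) \geq 1 - 16\eps > 3/4$. In particular, $x$ lies in its convex hull. If $d$ is the diameter of $E$, then for $t_1, t_2 \in E$,
\[
\abs{t_1 - t_2} \leq \tfrac{1}{4} \bigl(\abs{z - t_1} + \abs{z - t_2}\bigr) \leq \tfrac{1}{2} (y + d).
\]
So $d \leq y$. Thus for all large $j$, the measure $\mu_j$ has mass at least $1 - 16\eps$ within distance $y$ of its median. Translating the medians into $[0,2\pi)$ makes the subsequence tight.
\end{proof}

\begin{Thm}
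\label{Thm:Not-dense}
Let $\nu_0 = \frac{1}{2}(\delta_1 + \delta_{e^{i}})$. There is no sequence of wrapping semigroups $\mc{S}_j$ such that each of the measures $\nu_0, \beta_1, \beta_{1/2}, \beta_{1/3}, \ldots$ is a weak limit $\lim_j W(\mu_j)$ with $\mu_j \in \mc{S}_j$. Consequently:
\begin{enumerate}
\item
No wrapping semigroup has weakly dense image in $\mc{P}(\mf{T})$.
\item
There is $r_\ast < 1$ such that for $r_\ast < r \leq 1$, the image of a wrapping semigroup contains neither $D_r(\mc{P}(\mf{T}))$ nor $\set{\nu : \norm{s_\nu}_\infty \leq r}$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that such $\mc{S}_j$ exist. We may enlarge them to be invariant under translation by $2\pi\mf{Z}$. Free unitaries $U_1, U_2$ with distribution $\nu_0$ satisfy $\norm{U_1 U_2 - 1} \leq 2 \abs{e^{i} - 1} < 2$, so $-1$ is not in the support of $\nu_0 \boxtimes \nu_0$. The measures $\beta_{1/k} \boxtimes \beta_{1/k} = \beta_{2/k}$ do not have full support either. By Lemma~\ref{Lemma:Tight} and a diagonal argument, we may therefore assume that all the given sequences of lifts converge weakly.

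Let $\mc{S}$ be the set of all weak limits $\lim_j \mu_j$ in $\mc{P}(\mf{R})$ with $\mu_j \in \mc{S}_j$. It is weakly closed and invariant under translation by $2\pi\mf{Z}$. By continuity of $W$, $\boxplus$, and $\boxtimes$, it is a wrapping semigroup. It contains a lift $\mu$ of $\nu_0$, and a lift $\omega_k$ of $\beta_{1/k}$ for every $k$. We show that it contains $\gamma_{1/k}$.

For $m \geq k$, the measure $\omega_{m!}^{\boxplus (m!/k)} \in \mc{S}$ is a lift of $\beta_{1/k}$. Use Lemma~\ref{Lemma:Tight} and a diagonal argument again. Along one sequence of values of $m$, translates of these measures by $2\pi\mf{Z}$ converge, for every $k$, to a lift $\lambda_k \in \mc{S}$ of $\beta_{1/k}$. Both $\lambda_k^{\boxplus k}$ and $\lambda_1$ are limits of $2\pi\mf{Z}$-translates of $\omega_{m!}^{\boxplus m!}$, so they differ by such a translation. Hence $\lambda_1$ is $\boxplus$-infinitely divisible, so is each $\lambda_k$, and the function
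\[
\Theta = e^{-ik\phi_{\lambda_k}}
\]
does not depend on $k$. The same is true of $\Theta_0 = e^{-ik\phi_{\gamma_{1/k}}}$. By Lemma~\ref{Lemma:Additive}(a),
\[
\ell_k(\Theta) = k \, m_k(\beta_{1/k}) = \ell_k(\Theta_0), \qquad k \geq 1.
\]
Since $\Theta_0$ is periodic, \eqref{Periodization} gives
\[
\sum_n \frac{\Theta(w + 2\pi n)}{(w + 2\pi n)^2} = \Theta_0(w) \sum_n \frac{1}{(w + 2\pi n)^2}, \qquad w \in \mf{C}^+.
\]
By dominated convergence, this also holds for the boundary values at almost every real $w$. There the weights are positive, $\abs{\Theta} \leq 1$, and $\abs{\Theta_0} = 1$. Strict convexity of the disk forces $\Theta = \Theta_0$ almost everywhere on $\mf{R}$, and so on $\mf{C}^+$. Thus $\lambda_k$ is a translate of $\gamma_{1/k}$. Both wrap to $\beta_{1/k}$, which has non-zero mean, so the translation is in $2\pi\mf{Z}$. Hence $\gamma_{1/k} \in \mc{S}$.

It follows that $\gamma_t \in \mc{S}$ for all rational $t > 0$, so $\mu$ satisfies condition (b) of Theorem~\ref{Thm:Criterion}. Since $\nu_0$ is purely atomic, Theorem~\ref{Thm:Szego} gives $\mu \in \mc{L}$, and so $\nu_0 \in \ID$. But $s_{\nu_0}$ vanishes at $(1 + e^{-i})/2 \in \mf{D}$. This is a contradiction.

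For (a), take all the $\mc{S}_j$ equal. For (b), note that as $r \uparrow 1$, both $s_\nu(rv)$ and $r s_\nu(v)$ converge to $s_\nu(v)$ locally uniformly.
\end{proof}

\begin{Remark}
Applied to semigroups $\mc{S}_j \supset \mc{L}$, the theorem shows that no measure in some weak neighborhood of $\nu_0$ has a lift which can be adjoined to $\mc{L}$. So the Szeg\H{o} condition in Theorem~\ref{Thm:Szego} is not sufficient. Theorem~\ref{Thm:Criterion} describes the admissible lifts, but we do not have a description of their wrappings in terms of the circle alone.
\end{Remark}

\end{document}
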